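# Weak KAM theory in domains with corners: the exact condition on the reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii developed weak KAM theory for convex coercive Hamilton–Jacobi equations with a continuous oblique boundary condition on a $C^1$ domain. We determine exactly when this theory survives on $C^1$ domains with corners, where the direction of reflection jumps from face to face. Comparison, uniqueness of the critical value, and smooth approximation of subsolutions are each equivalent to one pointwise property of the reflection matrix, which we call tameness. When at most three faces meet, we characterize tameness by explicit inequalities. Under tameness we establish the weak KAM theory and large-time convergence, also for convex nonlinear boundary conditions.

## 1. Introduction

### 1.1 Setting

Let $\rho_1,\dots,\rho_N\in C^1(\mathbb R^n)$, and suppose that $X=\{\rho_1\ge0,\dots,\rho_N\ge0\}$ is compact and connected. Put
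$$F_i=X\cap\{\rho_i=0\},\qquad I(x)=\{i:x\in F_i\},\qquad \nu_i=-D\rho_i .$$
We assume that the outer normals $\nu_i(x)$, $i\in I(x)$, are linearly independent.

Let $H\in C(X\times\mathbb R^n)$ be convex and coercive in $p$. We study $H(x,Du)=f(x)$ with $f$ continuous, $\lambda u+H(x,Du)=0$, and $u_t+H(x,Du)=0$. The boundary conditions are always
$$B_i(x,Du)=0\quad\text{on }F_i .$$
Here $B_i\in C(F_i\times\mathbb R^n)$ is convex in $p$, and $\partial_pB_i(x,p)\subset\Gamma_i(x)$ for a set-valued map $\Gamma_i$ with compact graph. In the *linear case*, $B_i=\gamma_i(x)\cdot p-g_i(x)$ and $\Gamma_i(x)=\{\gamma_i(x)\}$.

We use the standard viscosity definition. A locally bounded upper semicontinuous $u$ is a subsolution of $H=f$ if, for all $x\in X$ and $p\in D^+u(x)$ (taken relative to $X$),
$$H(x,p)\le f(x)\quad\text{or}\quad B_i(x,p)\le0\ \text{ for some }i\in I(x).$$
Supersolutions are defined symmetrically. Solutions are continuous.

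A *reflection matrix* at $x\in\partial X$ is a matrix $R=(\nu_i(x)\cdot\gamma_j)_{i,j\in I(x)}$ with $\gamma_j\in\Gamma_j(x)$. A matrix is *completely-S* if each principal submatrix $R'$ admits $\mu>0$ with $R'\mu>0$. (Vector inequalities are componentwise.) Throughout we assume the usual obliqueness condition:

**(O)** Every reflection matrix is completely-S.

For $N=1$ this says $\nu\cdot\gamma>0$.

### 1.2 Previous results

For $N=1$ and linear $B$, Ishii [I1] proved comparison, stability of subsolutions under infima and convex combinations, and the Lax–Oleinik formula. He also developed the theory of the Aubry set and of calibrated curves, and proved large-time convergence in [I2]. Barles, Ishii and Mitake [BIM] extended the theory to convex nonlinear $B$. Their results, like the recent comparison theorem of [FIM], concern $C^1$ boundaries.

On nonsmooth domains, sufficient conditions for comparison are known.

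* Dupuis and Ishii treated a single smooth reflection field [DI1] and domains with corners [DI2], for general second-order equations. At a corner they require a convex body adapted to the reflection. Such a body is invariant under the projections along $\gamma_i$ onto $\nu_i^\perp$; see [DR].
* Serea [S] treated normal reflection.
* The papers [BISW] and [IK] treat nonlinear conditions of Harrison–Reiman type. The former assumes homogeneity and the latter dimension two.
* Barles and Chasseigne [BC] prove comparison for *stratified* solutions, which by definition satisfy extra inequalities on the strata. In particular configurations they show that ordinary subsolutions satisfy these inequalities.

To my knowledge, no necessary and sufficient condition was known, and weak KAM theory had not been established for oblique reflection at corners.

### 1.3 New results

**Definition.** Let $R$ be a completely-S $k\times k$ matrix. A *defect* of $R$ is a quadruple $(w,b,g,a)$ with $b\in\mathbb R^k_+=[0,\infty)^k$, $g\in\mathbb R^k$, $a\in\mathbb R$ and
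$$a+b\cdot g<0,$$
where $w$ is a Lipschitz viscosity subsolution on $\mathbb R^k_+$ of
$$Rb\cdot Dw\le a\ \text{ in the interior},\qquad -(R^TDw)_i\le g_i\ \text{ on }\{z_i=0\}.\tag{1.1}$$
We call $R$ *tame* if no principal submatrix of $R$ has a defect.

For a classical subsolution, adding the inequalities (1.1) at the origin with weights $1,b_1,\dots,b_k$ gives $a+b\cdot g\ge0$. Tameness says that viscosity subsolutions obey the same constraint.

**Theorem A (exact criterion).** *Fix $X$ and continuous fields $\gamma_i$ satisfying* (O). *The following are equivalent, where* (ii)–(v) *are required for all continuous convex coercive $H$ and all continuous $g_i$.*

(i) *The reflection matrix is tame at every boundary point.*

(ii) *For every subsolution $u$ of $H=0$ and every $\varepsilon>0$ there is $\phi\in C^\infty(\mathbb R^n)$ with*
$$|\phi-u|\le\varepsilon,\qquad H(x,D\phi)\le\varepsilon,\qquad B_i(x,D\phi)<0\quad(i\in I(x))\tag{1.2}$$
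*on $X$.*

(iii) *A subsolution and a supersolution of $u_t+H=0$ that are ordered at $t=0$ remain ordered.*

(iv) *The equation $u+H=0$ has exactly one solution.*

(v) *There is exactly one constant $c$ for which $H=c$ has a solution.*

**Theorem B (tame matrices).** *Let $R=(r_{ij})$ be a completely-S $k\times k$ matrix.*

(a) *If $k=1$, then $R$ is tame. If $k=2$, then $R$ is tame if and only if $\det R\ge0$.*

(b) *If $k=3$, then $R$ is tame if and only if all its principal minors are nonnegative and*
$$\max\{r_{12}^+r_{23}^+r_{31}^+,\ r_{21}^+r_{32}^+r_{13}^+\}\le\prod_{i<j}\Big(\sqrt{r_{ii}r_{jj}}+\sqrt{r_{ii}r_{jj}-r_{ij}r_{ji}}\Big).\tag{1.3}$$

(c) *For any $k$, each of the following implies that $R$ is tame:*

* *$DR+R^TD$ is positive semidefinite for some positive diagonal $D$;*
* *all principal minors are positive, and the Skorokhod problem for $R$ in $\mathbb R^k_+$ has at most one solution on $[0,1]$ for each initial point and constant drift.*

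(d) *For any $k$, $R$ is not tame if some $b\ge0$ satisfies $Rb>0$ and $\sum_i r_{ii}b_i/(Rb)_i<1$.*

For example, consider
$$R_\alpha=\begin{pmatrix}1&\alpha&0\\0&1&\alpha\\ \alpha&0&1\end{pmatrix},\qquad\alpha\ge0 .$$
All its principal minors are positive. A product of the three oblique projections has eigenvalue $-\alpha^3$, so the Dupuis–Ishii condition forces $\alpha\le1$. By Theorem B, the true threshold is $\alpha\le2$. Likewise, for $k=2$ and unit diagonal, their condition forces $|r_{12}r_{21}|\le1$, while the exact condition is $r_{12}r_{21}\le1$.

To state the weak KAM theorem, let $L$ and $G_i$ be the convex conjugates of $H$ and $B_i$ in $p$. The function $G_i(x,\cdot)$ is infinite outside $\Gamma_i(x)$. A *trajectory* consists of an absolutely continuous curve $\eta$ in $X$, a locally integrable $v$, and measurable $l_i\ge0$ and $\gamma_i$, such that
$$\dot\eta=v-\sum_il_i\gamma_i,\qquad l_i>0\ \Longrightarrow\ \eta\in F_i,\ \gamma_i\in\Gamma_i(\eta).$$
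Its action is
$$\mathbb A_t=\int_0^t\Big(L(\eta,-v)+\sum_{i:\,l_i>0}l_iG_i(\eta,\gamma_i)\Big)ds .$$
In the linear case $G_i(\eta,\gamma_i)=g_i(\eta)$, as in [I1].

**Theorem C (weak KAM theory).** *Let the $B_i$ be as in §1.1, possibly nonlinear, and let all reflection matrices be tame. Then* (ii)–(v) *hold. Normalize $c=0$.*

1. *Locally bounded infima and convex combinations of subsolutions are subsolutions, for both the stationary and the evolution equation.*
2. *For $u_0\in C(X)$, the unique solution of the Cauchy problem is*
$$\mathcal T_tu_0(x)=\inf\{\mathbb A_t+u_0(\eta(t)):\eta(0)=x\}.$$
*For Lipschitz $u_0$ the infimum is attained.*
3. *Let $d(x,y)=\sup\{u(x)-u(y):u\text{ a subsolution of }H=0\}$. Then $d(x,y)$ is the infimum of the actions of trajectories from $x$ to $y$. The Aubry set $\mathcal A=\{y:d(\cdot,y)\text{ is a solution}\}$ is nonempty and compact. A subsolution and a supersolution that are ordered on $\mathcal A$ are ordered on $X$. Every solution satisfies $u(x)=\min_{y\in\mathcal A}\{u(y)+d(x,y)\}$.*
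4. *For each solution $u$ and each $x$ there is a calibrated trajectory from $x$, meaning that $u(x)-u(\eta(t))=\mathbb A_t$ for all $t\ge0$. Every calibrated trajectory is Lipschitz and satisfies $\operatorname{dist}(\eta(t),\mathcal A)\to0$.*
5. *If $H$ is strictly convex in $p$, then $\mathcal T_tu_0$ converges uniformly to a solution of $H=0$ as $t\to\infty$.*

For $N=1$ tameness is automatic, and we recover the corresponding results of [I1], [I2] and [BIM]. Theorems A and B give an explicit answer for all our domains in $\mathbb R^2$ and $\mathbb R^3$. Where four or more faces meet, the criterion is still exact, but I do not have an algebraic form of it.

**Sources of ideas.** Tangential inequalities on strata are central in [BC], and blow-ups in [FIM]. The smoothing argument adapts the enlargement of a differential inclusion used in [CLS]. The final steps of Section 4 follow [FS], [DS], [I1] and [I2].

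Section 6 draws on the stability theory of the linear Skorokhod problem. Spiralling paths appear in [BE], stability for a fixed drift in dimension three is characterized in [EBY] and [BDH], and our averaging argument is dual to the linear Lyapunov functions of [Ch] and [DH]. The form of (1.3) was suggested by Cain's criterion for D-stability [Ca].

## 2. Preliminaries

Near a point with $k$ active faces, the active $\rho_i$ can be completed to $C^1$ coordinates $(z,y)\in\mathbb R^k_+\times\mathbb R^{n-k}$. This change of variables preserves our hypotheses and the reflection matrices. The $z$-component of $\gamma_j$ becomes $-Re_j$.

We use the standard stability theorems and Perron's method [CIL]. They apply because $I(x')\subset I(x)$ for $x'$ near $x$, and because of Lemma 1(a) below.

**Matrices** [CPS, Chapter 3]. A matrix $R$ is completely-S if and only if $R^T$ is. This holds if and only if every nonzero $\mu\ge0$ has an index with $\mu_i>0$ and $(R\mu)_i>0$. Hence, for $\mu\ge0$ supported in $I\neq\emptyset$,
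$$\max_{i\in I}(R\mu)_i\ge c_0|\mu|,\qquad\max_{i\in I}(R^T\mu)_i\ge c_0|\mu|,\tag{2.1}$$
where $c_0>0$ is uniform on compact sets of completely-S matrices. For such $R$ and any $s$, the complementarity problem
$$y\ge0,\qquad Ry-s\ge0,\qquad y\cdot(Ry-s)=0\tag{2.2}$$
has a solution.

A *P-matrix* is a matrix with positive principal minors. For a P-matrix, each $x\ne0$ has an index with $x_i(Rx)_i>0$. If all principal minors of $R$ are nonnegative, then $R+\varepsilon\,\mathrm{Id}$ is a P-matrix for $\varepsilon>0$.

**Viability theorem** [CLSW, Theorem 4.6.1]. *Let $Y\subset\mathbb R^m$ be closed, $O\subset\mathbb R^m$ open, and $\varphi\in C(Y)$. Let $F$ be a bounded set-valued map on $Y$ with closed graph and nonempty convex values. Suppose that $\min_{\xi\in F(x)}p\cdot\xi\le0$ for all $x\in Y\cap O$ and $p\in D^-\varphi(x)$. Then from each point of $Y\cap O$ there starts a solution of $\dot x\in F(x)$ in $Y$, defined until it leaves $O$, with $\varphi(x(s))\le\varphi(x(0))$.*

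To match the cited form, extend $\varphi$ by $+\infty$, and extend $F$ by the convex hull of its values at nearest points.

**Lemma 1.**

(a) *A $C^1$ function satisfying all the subsolution inequalities pointwise is a viscosity subsolution.*

(b) *For each $\Lambda$ there is $M$ with the following property. If $u$ is $\Lambda$-Lipschitz, $p\in D^+u(x)$, and $B_i(x,p)>0$ for all $i\in I(x)$, then $|p|\le M$.*

(c) *For each constant $a$, the subsolutions of $H=a$ are equi-Lipschitz on $X$. The local version also holds.*

(d) *Every trajectory satisfies $\sum_il_i\le C|v|$ a.e.*

*Proof.* Suppose that $p=p^0-\sum_{j\in I(x)}\mu_j\nu_j(x)$. Choose $\gamma_i\in\partial_pB_i(x,p)$, and let $R$ be the resulting reflection matrix. Convexity gives
$$B_i(x,p)\le B_i(x,p^0)-(R^T\mu)_i .$$
In the coordinates above, one sees that every $p\in D^+u(x)$ has this form with $\mu\ge0$. We may take $p^0=Du(x)$ in case (a), and $|p^0|\le C\Lambda$ in case (b). Both statements now follow from (2.1).

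(c) In the interior, coercivity gives $|Du|\le C$. So in each convex chart the restriction of $u$ to the interior is Lipschitz, with a continuous extension $\tilde u\le u$. We prove $u=\tilde u$ by induction on the number $k$ of active faces.

Suppose that $u(x_0)>\tilde u(x_0)$ with $|I(x_0)|=k$. For small $\varepsilon$, the function $u(x)-|x-x_0|^2/\varepsilon$ has a local maximum at a point $x_1$ close to $x_0$, with $u(x_1)\ge u(x_0)$. Then $u(x_1)>\tilde u(x_1)$, so $I(x_1)=I(x_0)$ by the induction hypothesis.

Near $x_1$ and off this stratum, $u=\tilde u$ is smaller than $u(x_1)$ by a fixed amount. Hence $x_1$ remains a local maximum after adding any linear combination of the active $\rho_j$. So there is $p$ with
$$p+\sum_j\mu_j\nu_j(x_1)\in D^+u(x_1)\quad\text{for all }\mu\in\mathbb R^k .$$
Form $R$ from $\gamma_i\in\partial_pB_i(x_1,p)$, and choose $\mu$ with $R^T\mu>0$. Along $t\mu$, as $t\to\infty$, both $H$ and all active $B_i$ tend to $+\infty$. This contradicts the subsolution property.

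Compactness and connectedness turn the local Lipschitz bounds into a global one.

(d) At almost every time, $(\rho_i\circ\eta)'=0$ for $i\in I(\eta)$. This reads $(Rl)_i=\nu_i\cdot v$, and (2.1) applies. ∎

By (b), every Lipschitz function is a subsolution of $H=C$ for some $C$. Every bounded lower semicontinuous function is a supersolution of $H=\inf H$. In particular, for large $C$ the constants $-C/\lambda$ and $C/\lambda$ are a subsolution and a supersolution of $\lambda u+H=0$.

**Lemma 2.** *Between an ordered subsolution and supersolution of $\lambda u+H=0$, $\lambda>0$, there is a Lipschitz solution. If $u_\lambda$ are solutions with $|\lambda u_\lambda|\le C$, then along a sequence $\lambda\to0$ the functions $-\lambda u_\lambda$ converge to a constant $c$ for which $H=c$ has a solution.*

*Proof.* The subsolutions between the two barriers are equi-Lipschitz by Lemma 1(c). Their supremum is therefore Lipschitz, and it is a solution by Perron's argument. The $u_\lambda$ are also equi-Lipschitz. Apply the Arzelà–Ascoli theorem and stability to $u_\lambda-u_\lambda(x_0)$. ∎

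Thus existence in (iv) and (v) does not require tameness.

**Lemma 3.** *Let $(w,b,g,a)$ be a defect of $R$ and let $\varepsilon>0$ be small. Then $(w,b',g+\varepsilon\mathbf 1,a+\varepsilon)$ is a defect of $R'$ whenever $R'$ and $b'\ge0$ are close enough to $R$ and $b$. Consequently, a completely-S limit of tame matrices is tame. Tameness is also invariant under $R\mapsto D_1RD_2$, for positive diagonal $D_1,D_2$.*

*Proof.* Let $q\in D^+w(z)$ satisfy $-(R'^Tq)_i>g_i+\varepsilon$ whenever $z_i=0$. As in Lemma 1(b), $q$ is bounded uniformly for $R'$ near $R$. If $R',b'$ are close enough to $R,b$, we get $-(R^Tq)_i>g_i$ for these $i$. Hence $Rb\cdot q\le a$, and so $R'b'\cdot q\le a+\varepsilon$.

For the last assertion, use the quadruple $(w\circ D_1^{-1},D_2^{-1}b,D_2g,a)$. ∎

## 3. A chain rule and smooth approximation

In Sections 3 and 4, all reflection matrices are tame.

The results of this section are local, so they also apply on $X\times\mathbb R$. Indeed, a subsolution of $u_t+H=0$ that is $\Lambda$-Lipschitz in $t$ is a subsolution for the convex coercive Hamiltonian $\max\{\tau+H(x,p),|\tau|-\Lambda\}$, and the reflection matrices are unchanged. A right-hand side $f$ can be absorbed into $H$.

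Set
$$K(x)=\{p:H(x,p)\le0,\ B_i(x,p)\le0\text{ for all }i\in I(x)\}.$$
The viscosity definition gives only one of these inequalities at a time. The next result gives them simultaneously. It is the only place where the proof of Theorem C uses tameness.

**Proposition 4.** *Let $u$ be a subsolution of $H=0$ in a relatively open set $U\subset X$, and let $\eta$ be an absolutely continuous curve in $U$. For a.e. $t$ there is $p\in K(\eta(t))$ with $(u\circ\eta)'(t)=p\cdot\dot\eta(t)$.*

*Proof.* Work in coordinates $(z,y)$. Write covectors as $(q,p')$, and let $\pi(q,p')=p'$.

*Step 1. If $u(0,\cdot)$ is differentiable at $y_0$ with gradient $p'$, then $p'\in\pi K(x_0)$, where $x_0=(0,y_0)$.* For $k=0$ this is immediate. For $k=n$ it means that $K(x_0)\neq\emptyset$.

Along a sequence $r\to0$, the functions $(u(x_0+r\,\cdot)-u(x_0))/r$ converge locally uniformly to a Lipschitz function $u_\infty$ on $\mathbb R^k_+\times\mathbb R^{n-k}$. It is a subsolution of the problem with coefficients frozen at $x_0$. Since $u_\infty(0,y)=p'\cdot y$, we have $|u_\infty(z,y)-p'\cdot y|\le C|z|$.

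The supremum over $h\in\mathbb R^{n-k}$ of the translates $u_\infty(z,y+h)-p'\cdot h$ is therefore a Lipschitz subsolution. It has the form $w(z)+p'\cdot y$. So $w$ is a subsolution on $\mathbb R^k_+$ for the Hamiltonian and boundary operators
$$\beta_0(q)=H(x_0,(q,p')),\qquad\beta_i(q)=B_i(x_0,(q,p')).$$

Let $\bar q$ minimize the coercive convex function $\max_{0\le i\le k}\beta_i$. We must show that the minimum $m$ is at most $0$. Suppose that $m>0$. By the optimality condition, there are $\zeta_i\in\partial\beta_i(\bar q)$ and convex weights $\lambda_i$, vanishing unless $\beta_i(\bar q)=m$, with $\sum_{i=0}^k\lambda_i\zeta_i=0$.

For $i\ge1$ we have $\zeta_i=-Re_i$, where $R$ is a reflection matrix at $x_0$. By (2.1), $\lambda_0>0$. Thus $\zeta_0=Rb$ with $b_i=\lambda_i/\lambda_0$. By the subgradient inequalities, $w-\bar q\cdot z$ is a subsolution of (1.1) with $a=-m$ and $g_i=-\beta_i(\bar q)$. But then
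$$a+b\cdot g=-m/\lambda_0<0,$$
which contradicts tameness.

*Step 2.* The map $y\mapsto\pi K(0,y)$ is locally bounded and has convex values and closed graph. By Step 1, it contains the Clarke gradient of $u(0,\cdot)$ at every $y$.

Let $t$ be an interior time at which $\eta$ and $u\circ\eta$ are differentiable, and use coordinates centred at $\eta(t)$. Since $z\ge0$ and $z(t)=0$, we have $\dot z(t)=0$. As $u$ is Lipschitz,
$$(u\circ\eta)'(t)=\lim_{h\to0}\frac{u(0,h\dot y(t))-u(0,0)}h .$$
By Lebourg's mean value theorem, this equals $p'\cdot\dot y(t)$ for some $p'$ in the Clarke gradient at $0$. Any $p\in K(\eta(t))$ with $\pi p=p'$ has the required property. ∎

Along a trajectory, this $p$ satisfies
$$(u\circ\eta)'+L(\eta,-v)+\sum_il_iG_i=\big[L(\eta,-v)+H(\eta,p)+p\cdot v\big]-H(\eta,p)+\sum_il_i\big[G_i-\gamma_i\cdot p\big].\tag{3.1}$$
Every term on the right is nonnegative. Applying this to $H-f$, we find that each subsolution of $H=f$ satisfies
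$$u(\eta(0))-u(\eta(t))\le\mathbb A_t+\int_0^tf(\eta)\,ds .\tag{3.2}$$

**Truncation.** Write $B_0=H$, $G_0=L$ and $F_0=X$. For large $A$ and $x\in F_i$, put
$$E_i(x)=\{(\xi,\ell):G_i(x,-\xi)\le\ell\le A\},\qquad B_i^A(x,p)=\max_{(\xi,\ell)\in E_i(x)}(-\xi\cdot p-\ell).$$
Each $E_i$ has nonempty convex values and compact graph. Given $\Lambda$, we can choose $A$ so that
$$B^A_0(x,p)\le\Lambda\ \Longrightarrow\ B_i^A(x,p)=B_i(x,p)\ \text{ for all }i\in\{0\}\cup I(x).\tag{3.3}$$
Indeed, take $M$ with $H(x,p)>\max\{\Lambda,H(x,0)\}$ for $|p|=M$. Subgradients are bounded on $\{|p|\le M\}$, so $B_i^A=B_i$ there for large $A$. Convexity then gives $B_0^A>\Lambda$ for $|p|\ge M$.

Suppose that a curve in $X$ satisfies $\dot\eta=\sum_{i\in\{0\}\cup I(\eta)}\lambda_i\xi_i$, with convex weights $\lambda_i$ and $(\xi_i,\ell_i)\in E_i(\eta)$. The proof of Lemma 1(d) gives $1-\lambda_0\le C\lambda_0|\xi_0|$. Hence
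$$\lambda_0\ge\kappa\quad\text{a.e.},\qquad\text{for some }\kappa=\kappa(A)\in(0,1].\tag{3.4}$$

**Proposition 5.** *Let $u$ be a subsolution of $H=0$ in $U$, let $Z\subset U$ be compact, and let $0<\varepsilon<1$. Then some $\phi\in C^\infty(\mathbb R^n)$ satisfies* (1.2) *on $Z$.*

*Proof.* Extend $u|_Z$ to a bounded uniformly continuous function on $\mathbb R^n$. Take $A$ from (3.3) with $\Lambda=1$, and put $\theta=\kappa\varepsilon/4$. For $x\in Z$, let $E(x)$ be the convex hull of the sets
$$E_0(x)+(0,\varepsilon/2)\quad\text{and}\quad E_i(x)-(0,2\theta),\ \ i\in I(x).$$
The map $E$ has compact graph. If $\eta$ stays in $Z$ and $(\dot\eta,\dot r)\in E(\eta)$, then Proposition 4 and (3.4) give
$$(u\circ\eta+r)'=\sum_i\lambda_i(p\cdot\xi_i+\ell_i)+\frac{\lambda_0\varepsilon}2-2\theta(1-\lambda_0)\ge0 .\tag{3.5}$$

For $0<\delta<1$, a *$\delta$-chain* is a finite sequence $y_0,\dots,y_m$ in $\mathbb R^n$, together with data satisfying
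$$y_{j+1}=y_j+h_j\xi_j,\quad0<h_j\le\delta,\quad(\xi_j,\ell_j)\in E(x_j),\quad x_j\in Z,\quad|x_j-y_j|<\delta .$$
We allow $m=0$. The duration of the chain is $\sum h_j$.

For small $\delta$, every $\delta$-chain of duration at most $2$ satisfies
$$\sum_jh_j\ell_j+u(y_m)-u(y_0)\ge-\theta .\tag{3.6}$$
Otherwise, take violating chains with $\delta\to0$, and interpolate position and accumulated cost linearly. The interpolants are equi-Lipschitz. By the convergence theorem for convex-valued inclusions [AC, Theorem 1.4.1], a subsequence converges to a solution of $(\dot\eta,\dot r)\in E(\eta)$ in $Z$. This solution contradicts (3.5).

Fix such a $\delta$, and define
$$u_\delta(y)=\inf\Big\{\sum_jh_j(\ell_j+\theta)+u(y_m):\ \delta\text{-chains with }y_0=y\Big\}.$$
Any chain splits into pieces of duration in $[1,2]$ and one remaining piece of duration less than $1$. So (3.6) gives $u-\theta\le u_\delta\le u$. Small translates of a chain are chains, so $u_\delta$ is upper semicontinuous, and hence measurable.

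Prefixing one step to a chain shows that
$$u_\delta(y)\le h(\ell+\theta)+u_\delta(y+h\xi)$$
whenever $x\in Z$, $(\xi,\ell)\in E(x)$, $|y-x|<\delta$ and $0<h\le\delta$.

Let $\phi$ be a mollification of $u_\delta$ at a scale smaller than $\delta$, and so small that $|\phi-u|\le\varepsilon$. Then $\phi(x)\le h(\ell+\theta)+\phi(x+h\xi)$, and therefore $-\xi\cdot D\phi(x)\le\ell+\theta$. This means that
$$B_0^A(x,D\phi)\le\varepsilon/2+\theta\le\varepsilon,\qquad B_i^A(x,D\phi)\le-\theta\quad(i\in I(x)).$$
Now apply (3.3). ∎

## 4. Proof of Theorem C

Statement (ii) is Proposition 5 with $Z=X$.

### Stationary comparison

Statement (ii) alone implies the following.

> **(C)** If $u$ is a subsolution of $H=f_1$ and $V$ is a supersolution of $H=f_2$, then $u-V$ attains its maximum at some point where $f_1\ge f_2$.

Indeed, approximate $u$ by $\phi$, using the Hamiltonian $H-f_1$. At a maximum point $x_\varepsilon$ of $\phi-V$, all active $B_i(x_\varepsilon,D\phi)$ are negative. Hence
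$$f_2(x_\varepsilon)\le H(x_\varepsilon,D\phi)\le f_1(x_\varepsilon)+\varepsilon .$$
Any limit point of $x_\varepsilon$ as $\varepsilon\to0$ has the required property.

Taking $f_1=-u$ and $f_2=-V$ for two solutions gives uniqueness in (iv). Taking constants gives uniqueness in (v).

### Evolution comparison

Let $u\le V$ at $t=0$, and suppose that the order fails later. Choose $T,\sigma>0$ so that $u-V-\sigma/(T-t)$ is positive at a point $(\bar x,\bar t)$ with $0<\bar t<T$. By semicontinuity, this function is negative on $X\times\{t_0\}$ for some $t_0\in(0,\bar t)$.

The sup-convolutions
$$u^\alpha(x,t)=\max_{0\le s\le T+1}\{u(x,s)-(t-s)^2/\alpha\}$$
are Lipschitz in $t$ and decrease to $u$ as $\alpha\downarrow0$. For small $\alpha$ they are subsolutions near $X\times[t_0,T]$, and by compactness both strict inequalities persist with $u^\alpha$ in place of $u$.

They also persist for the approximation $\phi$ of $u^\alpha$ given by Proposition 5 on $X\times[t_0,T]$, with a small $\varepsilon<\sigma/T^2$. So $\phi-V-\sigma/(T-t)$ has a maximum with $t_0<t<T$. There the supersolution inequality gives
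$$\sigma/T^2\le\phi_t+H(x,D\phi)\le\varepsilon,$$
a contradiction. This proves (iii).

### Part 1

Let $\phi_1,\phi_2$ approximate subsolutions $u_1,u_2$ of $H=f_1$ and $H=f_2$. By convexity and Lemma 1(a), $\lambda\phi_1+(1-\lambda)\phi_2$ is a subsolution of $H=\lambda f_1+(1-\lambda)f_2+\varepsilon$.

If $f_1=f_2$, the same holds for
$$-\varepsilon\log\big(e^{-\phi_1/\varepsilon}+e^{-\phi_2/\varepsilon}\big),$$
whose gradient is a convex combination of $D\phi_1$ and $D\phi_2$. Letting $\varepsilon\to0$ handles finite convex combinations and finite minima.

Uniformly convergent countable combinations follow by stability. By Lindelöf's theorem, an arbitrary infimum is a decreasing limit of finite minima, so it is also a subsolution. For the evolution equation, apply the argument to the sup-convolutions and pass to the decreasing limit.

### Part 2

Let $u_0$ be Lipschitz. Perron's method with barriers $u_0\pm Ct$, together with (iii), gives a unique solution $u$. Comparison with time translates shows that $u$ is $\Lambda$-Lipschitz in $t$ for some $\Lambda$. By Lemma 1(c), $u$ is Lipschitz.

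Apply Proposition 4 to $s\mapsto(\eta(s),t-s)$. For a.e. $s$ there is $(p,\tau)$ with $\tau+H(\eta,p)\le0$ and all active $B_i(\eta,p)\le0$, such that
$$\frac d{ds}u(\eta(s),t-s)=p\cdot\dot\eta-\tau\ge-L(\eta,-v)-\sum_il_iG_i(\eta,\gamma_i).$$
So $u(x,t)\le\mathbb A_t+u_0(\eta(t))$ for every trajectory from $x$.

For the converse, take $A$ from (3.3). Apply the viability theorem on $X\times[0,\infty)\times\mathbb R$, with $O=\{t>0\}$ and $\varphi=u(x,t)+r$. Let $F$ be the convex hull of the vectors
$$(\xi,-1,\ell)\ \text{ with }(\xi,\ell)\in E_0(x),\qquad(\xi,0,\ell)\ \text{ with }(\xi,\ell)\in E_i(x),\ i\in I(x).$$
We must check that each $(p,\tau)\in D^-u$ satisfies $\tau+B_0^A\ge0$, or $B_i^A\ge0$ for some active $i$. If the first inequality fails, then $B_0^A\le\Lambda$. The second then follows from (3.3) and the supersolution property.

Start at $(x,t,0)$, and choose the weights $\lambda_i$ and points $(\xi_i,\ell_i)$ measurably, by Filippov's lemma. By (3.4) we can use $\int\lambda_0$ as the new time. This gives a trajectory on $[0,t]$ with $v=\xi_0$, $\gamma_i=-\xi_i$ and $l_i=\lambda_i/\lambda_0$. It satisfies $\mathbb A_t+u_0(\eta(t))\le u(x,t)$.

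Both the solution and the formula are nonexpansive in $u_0$ for the uniform norm. The result for continuous data follows by approximation.

### Part 3

Let $\hat d(x,y)$ be the infimum of the actions of trajectories from $x$ to $y$. By (3.2), $d\le\hat d$.

Any two points are joined in $X$ by a curve of length at most $C|x-y|$, and $L$ is bounded for small velocities. Hence $\hat d(x,y)\le C|x-y|$. By concatenation, $h=\hat d(\cdot,y)$ is Lipschitz and satisfies $\mathcal T_th\ge h$. Also $h(y)=0$.

By the semigroup property, $\mathcal T_th$ is nondecreasing in $t$. Therefore $(x,t)\mapsto\mathcal T_{\varepsilon t}h(x)$ is a subsolution of $H(x,Du)=0$. Letting $\varepsilon\to0$ shows that $h$ is a subsolution. So $\hat d\le d$.

The function $d$ is Lipschitz, so $\mathcal A$ is closed by stability.

Let $y\notin\mathcal A$. Then some $C^1$ function $\phi$ touches $d(\cdot,y)$ strictly from below at a point $x$, with $H(x,D\phi)<0$ and all active $B_i(x,D\phi)<0$. Near $x$, replace $d(\cdot,y)$ by $\max\{d(\cdot,y),\phi+\varepsilon\}$. For small $\varepsilon$ this gives a subsolution $\psi_y$ of $H=f_y$, where $f_y$ is continuous, $-1\le f_y\le0$ and $f_y(x)<0$.

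We must have $x=y$. Otherwise the modification could be made away from $y$, contradicting the definition of $d(x,y)$.

Normalize the $\psi_y$ to vanish at a fixed point. Countably many of the sets $\{f_y<0\}$ cover $X\setminus\mathcal A$. By the proof of Part 1, a countable convex combination gives
$$\text{a subsolution }\psi\text{ of }H=f,\qquad f\le0\text{ on }X,\qquad f<0\text{ on }X\setminus\mathcal A .\tag{4.1}$$

Now let $u$ be a subsolution and $V$ a supersolution of $H=0$. By (C), the function $(1-\varepsilon)u+\varepsilon\psi-V$ attains its maximum at a point of $\mathcal A$. So $\mathcal A\ne\emptyset$, and letting $\varepsilon\to0$ gives
$$\max_X(u-V)=\max_{\mathcal A}(u-V).$$
Finally, let $u$ be a solution. The function $\min_{y\in\mathcal A}\{u(y)+d(\cdot,y)\}$ is a solution by Part 1, and it agrees with $u$ on $\mathcal A$. Hence it equals $u$.

### Part 4

Since $\mathcal T_1u=u$, we can concatenate minimizers on unit intervals. By (3.2), $u(\eta(t))+\mathbb A_t$ is nondecreasing. It equals $u(x)$ at integer times, so it is constant.

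On any calibrated trajectory, all terms on the right of (3.1) vanish. Thus for a.e. time there is $p$ with
$$H(\eta,p)=0,\qquad-v\in\partial_pH(\eta,p).\tag{4.2}$$
So $v$ is bounded, and $\eta$ is Lipschitz by Lemma 1(d).

Applying (3.2) to the function $\psi$ in (4.1) gives $\int_0^\infty|f(\eta)|\,ds<\infty$. Since $f\circ\eta$ is uniformly continuous, it tends to $0$. Hence $\operatorname{dist}(\eta(t),\mathcal A)\to0$.

### Part 5

By nonexpansiveness we may assume that $u_0$ is Lipschitz. Then $u(x,t)=\mathcal T_tu_0(x)$ is bounded and Lipschitz. By Part 1, $\inf_{s\ge0}u(x,t+s)$ is a solution. As $t\to\infty$ it increases uniformly to $u^-=\liminf_{t\to\infty}u$, which therefore solves $H=0$.

The triples $(x,p,\xi)$ with $H(x,p)=0$ and $\xi\in\partial_pH(x,p)$ form a compact set. For such a triple, put $e(q)=H(x,p+q)-\xi\cdot q\ge0$. By strict convexity and compactness, for each $r>0$ there is a uniform $m_r>0$ with $e(q)\ge m_r|q|$ for $|q|\ge r$. Hence, uniformly as $\delta\downarrow0$,
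$$L(x,(1+\delta)\xi)-(1+\delta)L(x,\xi)=\sup_q\{\delta\,\xi\cdot q-e(q)\}=o(\delta).\tag{4.3}$$

Fix $\varepsilon>0$. By compactness there is $T$ such that each $y\in X$ admits $\tau\in[0,T]$ with $u(y,\tau)\le u^-(y)+\varepsilon$.

Take a trajectory from $x$ that is calibrated for $u^-$. For $t>2T$, choose such a $\tau$ for $y=\eta(t)$. Speed the trajectory up by the factor $1+\delta=t/(t-\tau)$. This leaves its boundary cost unchanged. By Part 2, (4.2) and (4.3),
$$u(x,t)\le\mathbb A_t+t\,o(\delta)+u(y,\tau)\le u^-(x)+\varepsilon+t\,o(\delta).$$
Since $t\delta\le2T$, the last term tends to $0$ uniformly in $x$. This proves Theorem C. ∎

## 5. Proof of Theorem A

Theorem C shows that (i) implies (ii)–(v). We also saw that (ii) implies (v). It remains to show that (iii), (iv) and (v) all fail when (i) fails.

Suppose that the principal submatrix with index set $J$ of the reflection matrix at some point has a defect. Points with $I(x)=J$ accumulate at that point. By Lemma 3, there is $x_0$ with $I(x_0)=J$ whose full reflection matrix $R$ has a defect $(w,b,g,a)$. We may assume that $w(0)=0$.

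Choose $\varepsilon>0$ so that
$$-\delta:=a+\varepsilon+b\cdot(g+\varepsilon\mathbf 1)<0 .$$
Put $B_i=\gamma_i(x)\cdot p-g_i-\varepsilon$ for $i\in J$, and $B_i=\gamma_i(x)\cdot p$ otherwise. Let $W$ be a Lipschitz function on $X$ that equals $w((\rho_j)_{j\in J})$ near $x_0$. Let $M$ be given by Lemma 1(b) for $W$. Define the convex coercive Hamiltonian
$$H(x,p)=\max\Big\{-\sum_{i\in J}b_iB_i(x_0,p),\ |p|-M-\delta\Big\}-C_0|x-x_0| .$$
Since $b\ge0$,
$$\max\Big\{H(x_0,p),\ \max_{i\in J}B_i(x_0,p)\Big\}\ge0\quad\text{for every }p .\tag{5.1}$$

*For large $C_0$, $W$ is a subsolution of $H=-\delta$.* Let $p\in D^+W(x)$, with all active $B_i(x,p)>0$. Then $|p|\le M$.

If $x$ is near $x_0$, then $p=-\sum_{j\in J}q_j\nu_j(x)$, where $q\in D^+w$ is bounded. Both $\gamma_i(x)\cdot p$ and $\gamma_i(x_0)\cdot p$ equal $-(R^Tq)_i+o(1)$ as $x\to x_0$. So in a fixed neighbourhood of $x_0$ we have $-(R^Tq)_i>g_i$ for the active $i$. Hence $Rb\cdot q\le a$, and
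$$-\sum_{i\in J}b_iB_i(x_0,p)\le a+\varepsilon+b\cdot(g+\varepsilon\mathbf 1)=-\delta .$$
Thus $H(x,p)\le-\delta$ in this neighbourhood. Outside it, a large $C_0$ gives the same inequality.

Fix $C_1>\max\{0,-\inf H\}$.

*Failure of* (iii). The function $W+\delta t$ is a subsolution. Define
$$V(x,t)=W(x)+C_1t\quad(x\ne x_0),\qquad V(x_0,t)=0 .$$
Then $V$ is lower semicontinuous, and it is a supersolution by (5.1). The two functions agree at $t=0$, but the subsolution is larger at $x_0$ for $t>0$.

*Failure of* (iv) *and* (v). For $0<\lambda\le1$, the function $W-\max W+\delta/\lambda$ is a subsolution of $\lambda u+H=0$. By (5.1), the function equal to $0$ at $x_0$ and to $C_1/\lambda$ elsewhere is a supersolution.

Pair each of these with a constant barrier. Lemma 2 gives solutions $u_\lambda^\pm$, with $\lambda u^\pm_\lambda$ uniformly bounded, such that
$$u_\lambda^+(x_0)\ge\delta/\lambda-\max W,\qquad u_\lambda^-(x_0)\le0 .$$
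They differ for small $\lambda$, so (iv) fails for the Hamiltonian $H/\lambda$. Letting $\lambda\to0$ in Lemma 2, we find that $H=c$ is solvable both for some $c\le-\delta$ and for some $c\ge0$. So (v) fails. ∎

## 6. Proof of Theorem B

In the orthant we write $I(z)=\{i:z_i=0\}$.

**Lemma 6.** *If an invertible $R$ has a defect, then there are $b>0$ and a Lipschitz path $z$ in $\mathbb R^k_+$ such that*
$$z(0)=0,\qquad\dot z=R(l-b),\qquad l\ge0,\qquad l_iz_i=0,$$
*and $z(t)\ne0$ for all $t>0$.*

*Proof.* By Lemma 3 we may assume that $b>0$. Subtract $\bar q\cdot z$ from $w$, where $-R^T\bar q=g$. This reduces the defect to one with $g=0$ and $a=-\delta<0$.

Apply the viability theorem to $\varphi(z,r)=\delta r-w(z)$ and
$$F=\operatorname{conv}\big(\{(-Rb,1)\}\cup\{(Re_i,0):i\in I(z)\}\big).$$
Its hypothesis is exactly the subsolution property of $w$. Start at $(0,0)$. As in (3.4), the weight of $(-Rb,1)$ is bounded below, so we may use $r$ as the time. Then $w(z(t))\ge w(0)+\delta t$. ∎

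For such a path, $\dot z_i=0$ a.e. on $\{z_i=0\}$. In particular, $l\cdot\dot z=0$ a.e.

### Proof of (c)

Under the first condition, Lemma 3 lets us replace $R$ by $DR+\varepsilon\,\mathrm{Id}$. So assume that $x\cdot Rx>0$ for $x\ne0$. This property passes to principal submatrices. A path from Lemma 6 would satisfy
$$-b\cdot\dot z=(l-b)\cdot R(l-b)\ge0 .$$
Hence $z\equiv0$, a contradiction.

Under the second condition, suppose that $R_{JJ}$ has a defect. The path from Lemma 6 and the constant path $z=0$, $l=b$ solve the same Skorokhod problem for $R_{JJ}$. Start the coordinates outside $J$ at large values. This gives two solutions for $R$ on $[0,1]$, a contradiction.

### Proof of (d)

Put $s=Rb$, and take
$$w(z)=-\min_j\frac{z_j}{s_j},\qquad a=-1,\qquad g_i=\frac{r_{ii}}{s_i}>0 .$$
Then $a+b\cdot g<0$. Let $q\in D^+w(z)$.

* If $z$ is interior, then $q=-e_j/s_j$ for some $j$. So $s\cdot q=-1$.
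* If $I(z)=\{i\}$, then $q=\alpha e_i$ with $\alpha\ge-1/s_i$. So $-(R^Tq)_i\le g_i$.
* If $|I(z)|\ge2$, then $w$ vanishes along each coordinate direction from $z$. So $q\ge0$ is supported in $I(z)$. By (2.1), $(R^Tq)_i\ge0$ for some $i\in I(z)$.

Thus $(w,b,g,a)$ is a defect.

### Proof of (a)

The conditions in (a) and (b) are invariant under positive diagonal scalings, so we assume from now on that $r_{ii}=1$. The case $k=1$ follows from (c).

For $k=2$, $y>0$ and $Ry>0$, direct computation gives
$$\frac{y_1}{(Ry)_1}+\frac{y_2}{(Ry)_2}-1=\frac{y_1y_2\det R}{(Ry)_1(Ry)_2}.\tag{6.1}$$
If $\det R<0$, the completely-S property forces $r_{12},r_{21}>0$. Then (d) applies with any $b>0$.

If $\det R\ge0$, conjugate by a positive diagonal matrix so that either $|r_{12}|=|r_{21}|$, or one of them is zero and the other has modulus at most $1$. Then $|r_{12}+r_{21}|\le2$, and (c) applies.

### Proof of (b)

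By (a), we may assume that the principal $2\times2$ minors are nonnegative. With indices modulo $3$, put
$$\alpha_i=r_{i,i+1},\qquad\beta_i=r_{i+1,i},\qquad m_i=\sqrt{1-\alpha_i\beta_i}.$$
The right side of (1.3) is then $\prod_i(1+m_i)$. We will use the identities
$$(Ry)_i-\sum_jy_j=(\alpha_i-1)y_{i+1}-(1-\beta_{i-1})y_{i-1},\tag{6.2}$$
$$1-\beta_i=\frac{\alpha_i-1+m_i^2}{\alpha_i}\qquad(\alpha_i\neq0).\tag{6.3}$$

**Step 1: sufficiency.** By Lemma 3 it is enough to treat $R+\varepsilon\,\mathrm{Id}$. After rescaling, we may therefore assume that $R$ is a P-matrix and that (1.3) is strict. The proper principal submatrices are tame by (a). Suppose that $R$ has a defect. Take the path from Lemma 6, and put $s=Rb$.

For a.e. $t\in(0,1)$, one of the following holds.

* $I(z)=\emptyset$, and $l=0$.
* $I(z)=\{i\}$. Then $\dot z_i=0$ gives $l=s_ie_i$, with $s_i\ge0$.
* $I(z)$ omits exactly one index $j$. Then $\dot z=\sigma e_j$ and $l_j=0$. So $-b_j=\sigma(R^{-1})_{jj}$, which gives $\sigma<0$.

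Let $\Theta$ be the set of times of the first two kinds. Then $\int_\Theta\dot z\ge z(1)\ge0$. Since $z(1)\ne0$, the set $\Theta$ has positive measure. Let $y$ be the average of $l$ over $\Theta$. We obtain
$$Ry\ge s,\qquad y_i=t_is_i^+,\qquad t_i\ge0,\qquad\sum_it_i\le1 .$$
On $J=\operatorname{supp}y$ we have $(Ry)_i\ge s_i>0$. Hence
$$\sum_{i\in J}\frac{y_i}{(Ry)_i}\le1 .\tag{6.4}$$

If $|J|\le1$, then $(R(b-y))_i=0$ for $i\in J$. For $i\notin J$ we have $(b-y)_i>0\ge(R(b-y))_i$. This is impossible for a P-matrix.

If $|J|=2$, then (6.4) contradicts (6.1) for $R_{JJ}$.

If $|J|=3$, conjugate by $\operatorname{diag}(Ry)$, so that $Ry=\mathbf 1$ and $\sum y_i\le1$. The expression (6.2) is then nonnegative for each $i$. So each row has an off-diagonal entry that is at least $1$. Since $r_{ij}r_{ji}<1$, these three entries form a $3$-cycle. After relabelling, $\alpha_i\ge1$ for all $i$, and hence $\beta_i<1$.

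Multiplying the inequalities $(\alpha_i-1)y_{i+1}\ge(1-\beta_{i-1})y_{i-1}$ and using (6.3), we get
$$1\le\prod_i\frac{\alpha_i(\alpha_i-1)}{\alpha_i-1+m_i^2}\le\prod_i\frac{\alpha_i^2}{(1+m_i)^2}.$$
For each factor, the second inequality is equivalent to $(\alpha_i-1-m_i)^2\ge0$. This contradicts the strict form of (1.3).

**Step 2: necessity of (1.3).** Suppose that (1.3) fails. After relabelling, all $\alpha_i>0$ and $\prod\alpha_i>\prod(1+m_i)$. Diagonal conjugation preserves the $m_i$, and it can change the $\alpha_i$ into any positive numbers with the same product. So we may assume that $\alpha_i>1+m_i$ for each $i$.

By (6.3),
$$1-\beta_i>0,\qquad(\alpha_i-1)-(1-\beta_i)=\frac{(\alpha_i-1)^2-m_i^2}{\alpha_i}>0 .$$
The three numbers $(\alpha_i-1)/(1-\beta_{i-1})$ therefore have product greater than $1$. So there is $b>0$ with
$$\frac{b_{i-1}}{b_{i+1}}<\frac{\alpha_i-1}{1-\beta_{i-1}}\quad\text{for all }i .$$
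By (6.2), $(Rb)_i>\sum_jb_j$ for all $i$. Now (d) shows that $R$ is not tame.

**Step 3: necessity of $\det R\ge0$.** Suppose that $\det R<0$, and put $Q=-R^{-1}$.

*The signs of $Q$.* By Jacobi's identity for minors,
$$Q_{ii}\ge0,\qquad Q_{ii}Q_{jj}-Q_{ij}Q_{ji}=\frac1{\det R}<0\quad(i\neq j),\qquad\det Q>0 .$$
In particular, $Q_{ij}Q_{ji}>0$ for $i\ne j$. Consider the expansion
$$\begin{aligned}\det Q={}&Q_{11}(Q_{22}Q_{33}-Q_{23}Q_{32})-Q_{22}Q_{13}Q_{31}-Q_{33}Q_{12}Q_{21}\\&+Q_{12}Q_{23}Q_{31}+Q_{21}Q_{32}Q_{13}.\end{aligned}$$
The first three terms are nonpositive and the last two have the same sign. So the last two are positive.

We cannot have $Q\ge0$, because some $\mu>0$ has $R\mu>0$, and $\mu=-QR\mu$. After relabelling, therefore,
$$Q_{12},Q_{21}>0,\qquad Q_{13},Q_{31},Q_{23},Q_{32}<0 .$$
Moreover $Q_{33}>0$. Otherwise $\mu=-Qe_3\ge0$ would be supported in $\{1,2\}$ with $R\mu=e_3$, contrary to (2.1). Thus $1-r_{12}r_{21}>0$.

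*Choice of $b$.* Take $b=(1,1,\varepsilon)$ and $s=Rb$. The condition
$$s_1>0,\qquad s_2>0,\qquad\frac1{s_1}+\frac1{s_2}\le1\tag{6.5}$$
defines a closed set of vectors $s$. By (6.1) it fails at $\varepsilon=0$. Fix a small $\varepsilon>0$ for which it still fails.

*Two linear functions.* Put $\xi_0=-s$, and $\xi_i=s_i^+Re_i-s$ for $i=1,2,3$. We claim that some $p$ satisfies
$$p_1>0,\qquad p_2>0,\qquad p\cdot\xi_i>0\quad(0\le i\le3).$$
Otherwise, by separation, $\sigma_1e_1+\sigma_2e_2+\sum_{i=0}^3t_i\xi_i=0$ with nonnegative coefficients, not all zero. The $t_i$ cannot all vanish, so we may normalize $\sum t_i=1$. With $y_i=t_is_i^+$, the relation reads
$$y-b=\sigma_1Qe_1+\sigma_2Qe_2 .$$
Thus $y_1,y_2\ge1$, which implies (6.5). This contradiction proves the claim.

Let $p'=\Lambda Q^Te_3$, with $\Lambda>0$ so large that $p_3'>p_3$. Then $p_1',p_2'<0<p_3'$ and $R^Tp'=-\Lambda e_3$. Define
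$$w(z)=\max\{p\cdot z,\ p'\cdot z\}.$$
Let $\delta>0$ be smaller than $\Lambda\varepsilon$, than every $p\cdot\xi_i$, and than $p_j/Q_{jj}$ for those $j\in\{1,2\}$ with $Q_{jj}>0$.

*The quadruple $(w,b,0,-\delta)$ is a defect.* Let $q\in D^+w(z)$ satisfy $(R^Tq)_i<0$ for all $i\in I=I(z)$. We must show that $s\cdot q\le-\delta$. If one of the two linear functions is active at $z$, then $q$ is its gradient plus a vector $\mu\ge0$ supported in $I$.

* Suppose that $z=0$. Then $q\ge p$ and $q\ge p'$, so $q>0$. This contradicts (2.1), so the case does not occur.

* Suppose that $z\ne0$ and $p'\cdot z\ge p\cdot z$. Then $z_3>0$. Writing $q=p'+\mu$, we get $(R^T\mu)_i<0$ for $i\in I$. By (2.1), $\mu=0$. Hence $s\cdot q=-\Lambda\varepsilon\le-\delta$.

* Suppose that $p\cdot z>p'\cdot z$. Then $z$ is not on the third axis, so $I\not\supset\{1,2\}$. By (2.2) for $R_{II}$, there is $y\ge0$ supported in $I$ such that $\xi=Ry-s$ is nonnegative on $I$ and $y\cdot\xi=0$.

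  If $y$ has at most one nonzero entry, then $\xi$ is one of $\xi_0,\dots,\xi_3$. Otherwise $\xi=\sigma e_j$ with $j\in\{1,2\}\setminus I$, and the $j$-th component of $y-b=-\sigma Qe_j$ gives $\sigma Q_{jj}=1$. In either case $p\cdot\xi\ge\delta$. Writing $q=p+\mu$, we conclude that
  $$-s\cdot q=p\cdot\xi+\mu\cdot\xi-y\cdot R^Tq\ge\delta .$$

So $R$ is not tame. This completes the proof of Theorem B. ∎

## References

[AC] J.-P. Aubin, A. Cellina, *Differential Inclusions*, Springer, 1984.

[BC] G. Barles, E. Chasseigne, *On Modern Approaches of Hamilton–Jacobi Equations and Control Problems with Discontinuities*, Birkhäuser, 2024; arXiv:1812.09197.

[BDH] M. Bramson, J. G. Dai, J. M. Harrison, Positive recurrence of reflecting Brownian motion in three dimensions, *Ann. Appl. Probab.* 20 (2010).

[BE] A. Bernard, A. El Kharroubi, Régulations déterministes et stochastiques dans le premier « orthant » de $\mathbb R^n$, *Stochastics Stochastics Rep.* 34 (1991).

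[BIM] G. Barles, H. Ishii, H. Mitake, On the large time behavior of solutions of Hamilton–Jacobi equations associated with nonlinear boundary conditions, *Arch. Ration. Mech. Anal.* 204 (2012).

[BISW] A. Biswas, H. Ishii, S. Saha, L. Wang, On viscosity solution of HJB equations with state constraints and reflection control, *SIAM J. Control Optim.* 55 (2017).

[Ca] B. E. Cain, Real, $3\times3$, D-stable matrices, *J. Res. Nat. Bur. Standards* 80B (1976).

[Ch] H. Chen, A sufficient condition for the positive recurrence of a semimartingale reflecting Brownian motion in an orthant, *Ann. Appl. Probab.* 6 (1996).

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

[CLS] F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, Asymptotic stability and smooth Lyapunov functions, *J. Differential Equations* 149 (1998).

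[CLSW] F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, P. R. Wolenski, *Nonsmooth Analysis and Control Theory*, Springer, 1998.

[CPS] R. W. Cottle, J.-S. Pang, R. E. Stone, *The Linear Complementarity Problem*, Academic Press, 1992.

[DH] J. G. Dai, J. M. Harrison, Reflecting Brownian motion in three dimensions: a new proof of sufficient conditions for positive recurrence, *Math. Methods Oper. Res.* 75 (2012).

[DI1] P. Dupuis, H. Ishii, On oblique derivative problems for fully nonlinear second-order elliptic partial differential equations on nonsmooth domains, *Nonlinear Anal.* 15 (1990).

[DI2] P. Dupuis, H. Ishii, On oblique derivative problems for fully nonlinear second-order elliptic PDE's on domains with corners, *Hokkaido Math. J.* 20 (1991).

[DR] P. Dupuis, K. Ramanan, Convex duality and the Skorokhod problem I, *Probab. Theory Related Fields* 115 (1999).

[DS] A. Davini, A. Siconolfi, A generalized dynamical approach to the large time behavior of solutions of Hamilton–Jacobi equations, *SIAM J. Math. Anal.* 38 (2006).

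[EBY] A. El Kharroubi, A. Ben Tahar, A. Yaacoubi, On the stability of the linear Skorohod problem in an orthant, *Math. Methods Oper. Res.* 56 (2002).

[FIM] N. Forcadel, C. Imbert, R. Monneau, The twin blow-up method for Hamilton–Jacobi equations in higher dimension, arXiv:2401.07741.

[FS] A. Fathi, A. Siconolfi, PDE aspects of Aubry–Mather theory for quasiconvex Hamiltonians, *Calc. Var. Partial Differential Equations* 22 (2005).

[I1] H. Ishii, Weak KAM aspects of convex Hamilton–Jacobi equations with Neumann type boundary conditions, *J. Math. Pures Appl.* 95 (2011); arXiv:0910.0390.

[I2] H. Ishii, Long-time asymptotic solutions of convex Hamilton–Jacobi equations with Neumann type boundary conditions, *Calc. Var. Partial Differential Equations* 42 (2011).

[IK] H. Ishii, T. Kumagai, Nonlinear Neumann problems for fully nonlinear elliptic PDEs on a quadrant, arXiv:2108.13107.

[S] O.-S. Serea, On reflecting boundary problem for optimal control, *SIAM J. Control Optim.* 42 (2003).
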